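\documentclass[prx,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Nout}{N_{\mathrm{out}}}
\newcommand{\Npar}{N_{\mathrm{par}}}
\newcommand{\eg}{\epsilon_{\mathrm g}}
\newcommand{\et}{\epsilon_{\mathrm t}}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\relu}{\mathrm{ReLU}}

\begin{document}

\title{Sharp finite-size upper bound for the generalisation gap of fully trained deep neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deep neural networks (DNNs) often generalise far better than their size would suggest. A mean field argument by Ariosto \emph{et al.} proposed that their generalisation gap is asymptotically below $2\Nout/P$, where $\Nout$ is the width of the last hidden layer and $P$ the size of the dataset. Here we show that this is false as stated, and we prove a version in which all the layers are trained. Let the labels lie in $[0,1]$, let them be perturbed during training by a specific unbiased noise, and let training reach the global minimum of a convexly regularised quadratic loss with no cap on the width. If the last hidden layer has quantised activations, the gap on the original labels is at most $2\langle\Nout\rangle/P$, where $\langle\Nout\rangle$ is the mean width of the trained network. This holds at every $P$, for every input distribution and teacher, and for any number of remaining weights. For real activations the bound holds with the number of real weights in place of $\Nout$, with no logarithm or depth factor. No unbiased noise achieves a constant below $2$, and solvable examples show that none of the noise, the free width and the quantisation can be dropped. We also bound the test error itself and treat classification.
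\end{abstract}

\maketitle

\section{Introduction}

Deep neural networks (DNNs) are routinely trained with more weights than examples, and they still predict well on new data \cite{zhang}. Statistical learning theory has difficulty in accounting for this. For a ReLU network with $W$ weights and $L$ layers trained on $P$ examples, its classical bound on the generalisation gap, the difference between test and training error, is $\sqrt{WL/P}$ up to logarithms \cite{bartlett}. Bounds based on norms \cite{golowich} or compression \cite{lotfi} use finer measures of complexity. They still charge for every layer, and they reach the rate $1/P$ only when the training error is small \cite{srebro}. Recent work turns to the learned representation, either through spectral conditions on the features \cite{lixu} or by evaluating the last hidden layer on held-out data \cite{goring}.

A much simpler law was proposed by Ariosto, Pacelli, Ginelli, Gherardi and Rotondo \cite{ariosto}. With the replica method they found that a linear readout on $N$ quenched features has gap $2\eg^{\mathrm R}N/P$ for $1\ll N\ll P$, where $\eg^{\mathrm R}$ is the least error attainable with those features. This error never exceeds the mean squared label $T$. They concluded that a fully trained DNN with $\Nout$ neurons in its last hidden layer obeys
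\begin{equation}
\Delta\epsilon\le 2T\Nout/P .
\label{mf}
\end{equation}
The difficulty lies in this last step. The replica average is taken at fixed features, whereas trained features depend on the data.

Two lines of rigorous work come close to Eq.~\eqref{mf}. The first assumes nothing about the inputs but keeps the features quenched. For labels in $[-m,m]$, leave-one-out arguments give excess errors $2m^2N/P$ for a modified least squares predictor \cite{fw} and $8m^2N/P$ for clipped least squares \cite{mvz}. The second line lets training select the features. With Gaussian label noise, the gap \emph{on the training inputs} is proportional to Stein's degrees of freedom \cite{stein,efron}. For the Lasso these count the selected features \cite{zou,tibtay}, and for its continuous analogue they are, under regularity assumptions, at most the number of fitted parameters \cite{poon}. The gap on \emph{new} inputs can behave very differently \cite{patil}, and the precise results relating the two rely on Gaussian or similar inputs \cite{bellec1,bellec2,patil}. We know of no distribution-free bound on the gap in terms of the number of selected features alone.

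In this manuscript we prove such a bound, with the optimal constant, and apply it to DNNs of any depth. The method is an exact cavity argument combined with a noise on the training labels. The noise is designed so that the response to one label controls the effect of removing that example. The result has the form of Eq.~\eqref{mf}, with the squared range of the labels in place of $T$. It needs neither a Gaussian approximation nor a thermodynamic limit. We then use solvable examples to show that Eq.~\eqref{mf} fails without further hypotheses, and that ours are needed.

\section{Generalisation gap of quenched features models}
\label{sec:quenched}

Consider a training set $\mathcal T=\{(\x^\mu,y^\mu)\}_{\mu=1}^P$ of independent, identically distributed examples with $y^\mu\in[0,1]$. Nothing else is assumed about their distribution. A noiseless teacher $y=f_{\mathrm T}(\x)$, noisy labels and binary labels are all included. The student $f^*$ minimises
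\begin{equation}
\mathcal L(f)=\frac12\sum_{\mu=1}^P\,[z^\mu-f(\x^\mu)]^2+\Omega(f)
\label{loss}
\end{equation}
over a vector space $\mathcal F$ of functions. In this section the training labels $z^\mu$ equal $y^\mu$. Our standing assumption is the following.

\smallskip\noindent
\textbf{(H1)} The regulariser $\Omega:\mathcal F\to[0,\infty]$ is convex and finite somewhere. It is fixed before the data are drawn and is unchanged when an example is removed. A minimiser exists for every finite list of inputs and real labels, and ties are broken by any measurable rule.
\smallskip

Predictions are clipped to the range of the labels, and we write $\bar a=\min\{1,\max\{0,a\}\}$. The generalisation and training errors are
\begin{align}
\eg(P)&=\big\langle[y-\bar f^*(\x)]^2\big\rangle ,\\
\et(P)&=\Big\langle\frac1P\sum_{\mu=1}^P[y^\mu-\bar f^*(\x^\mu)]^2\Big\rangle ,
\end{align}
where $(\x,y)$ is a new example and $\langle\cdot\rangle$ averages over all randomness. Both errors always refer to the original labels $y$. We define the gap as
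\begin{equation}
\Delta\epsilon=\eg(P-1)-\et(P).
\end{equation}
The shift by one example is customary in leave-one-out theory, and we explain below how it can be removed.

Fix the inputs and let $F(\z)=(f^*(\x^1),\dots,f^*(\x^P))$ be the fitted values for the labels $\z$. By a standard consequence of convexity \cite{moreau}, recalled in appendix \ref{AppA}, $F$ does not depend on the choice of minimiser and
\begin{equation}
\|F(\z)-F(\z')\|^2\le(\z-\z')\cdot[F(\z)-F(\z')].
\label{firm}
\end{equation}
Let $\psi_\mu(s)$ be the fitted value at $\x^\mu$ when $z^\mu=s$ and the other labels are held fixed. By Eq.~\eqref{firm}, $\psi_\mu$ is nondecreasing and $1$-Lipschitz.

Now remove example $\mu$, train on the others, and call $u_\mu$ the resulting prediction at $\x^\mu$. If the example is put back with label $u_\mu$, the cavity student fits it exactly and so remains a minimiser. Hence $\psi_\mu(u_\mu)=u_\mu$, which is the leave-one-out lemma of Craven and Wahba \cite{craven}. It follows that $\psi_\mu(0)\le\max\{u_\mu,0\}$ and $\psi_\mu(1)\ge\min\{u_\mu,1\}$, so that
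\begin{equation}
\bar\psi_\mu(0)\le\bar u_\mu\le\bar\psi_\mu(1).
\label{sandwich}
\end{equation}
The cavity student has not seen example $\mu$, so $\langle(y^\mu-\bar u_\mu)^2\rangle=\eg(P-1)$. The inequality $(y-a)^2-(y-b)^2\le2(y-a)(b-a)$ then gives
\begin{equation}
\Delta\epsilon\le\frac2P\sum_{\mu=1}^P\Big\langle(y^\mu-\bar u_\mu)\big[\bar\psi_\mu(z^\mu)-\bar u_\mu\big]\Big\rangle .
\label{cavity}
\end{equation}

For $N$ quenched features with a ridge penalty, $F(\z)=H\z$ is linear and $\mathrm{Tr}\,H\le N$. By Eq.~\eqref{sandwich}, $\bar u_\mu$ and $\bar\psi_\mu(y^\mu)$ lie in an interval of length at most $H_{\mu\mu}$. Therefore
\begin{equation}
\Delta\epsilon\le 2N/P .
\label{quenched}
\end{equation}
This is essentially the known bound of Ref.~\cite{mvz}, written for labels of unit range. Its proof uses that $\psi_\mu$ has constant slope. When the features are trained, the slope can vanish at the true label even though $\psi_\mu$ climbs by order one between $0$ and $1$.

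\section{Generalisation gap of fully trained DNNs}
\label{sec:trained}

A feedforward network with a linear output computes
\begin{equation}
f(\x)=\sum_{\alpha=1}^{\Nout}v_\alpha\,\phi(\x,w_\alpha),
\label{net}
\end{equation}
where $w_\alpha$ collects all the weights upstream of neuron $\alpha$ of the last hidden layer. We let $\mathcal F$ contain all such sums, of any width. The earlier layers are thus taken wide enough to host the subnetworks side by side, and all their weights are optimised. The main example of a convex regulariser is
\begin{equation}
\Omega(f)=\lambda\inf\textstyle\sum_\alpha|v_\alpha| ,
\label{l1}
\end{equation}
with the infimum over the representations \eqref{net} of $f$. This is the setting of convex neural networks \cite{bengio,bach}. For one hidden ReLU layer with $\|w_\alpha\|\le1$ it is equivalent to ordinary weight decay \cite{neyshabur}. If the vectors produced by $\phi$ on a finite sample form a compact set, a minimiser of finite width exists by Carath\'eodory's theorem. The width $\Nout$ is then an outcome of training.

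We count the parameters of the trained network as follows.

\smallskip\noindent
\textbf{(H2)} For each list of $P$ inputs there are countably many locally Lipschitz maps $G_j:\mathbb R^{d_j}\to\mathbb R^P$, independent of the labels, such that $F(\z)$ always lies in the range of some $G_j$. We choose such a $j$ measurably, call $\Npar=d_j$ the number of real parameters, and put $\cN=\langle\min\{\Npar,P\}\rangle$.
\smallskip

Discrete choices cost nothing in this count. Call the last hidden layer \emph{quantised} if $\phi$ takes finitely many values, as for threshold or finite-precision activations. Each neuron then produces one of finitely many vectors on the sample. We may take one linear map $G_j$ for each finite list of these vectors, which gives $\Npar=\Nout$. The earlier layers may have any size and may carry real weights.

The remaining ingredient is the noise. Fix $\eta\in(0,1]$. Independently for each example, keep $z=y$ with probability $1-\eta$. Otherwise draw an exponential variable $E$ of mean one and set
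\begin{equation}
z=\begin{cases}E&\text{with probability }y,\\ 1-E&\text{with probability }1-y.\end{cases}
\label{noise}
\end{equation}
The mean of $z$ is $y$, so the noise only adds a constant to the expected loss of any fixed network.

\begin{theorem}
\label{thm:main}
Assume (H1) and (H2), and train on the labels \eqref{noise}. For every $P$ and every distribution of $(\x,y)$ with $y\in[0,1]$,
\begin{equation}
\Delta\epsilon\le C_\eta\,\frac{\cN}{P},\qquad C_\eta=2+2e\,\frac{1-\eta}{\eta}.
\label{general}
\end{equation}
In particular, for $\eta=1$ and a quantised last hidden layer,
\begin{equation}
\Delta\epsilon\le\frac{2\langle\Nout\rangle}{P}.
\label{central}
\end{equation}
\end{theorem}

Equation \eqref{central} is our central result. It has the constant of the quenched bound \eqref{quenched}, although the features are now learned from the same data. The proof is in appendix \ref{AppA} and has two steps. The noise makes the average slope of $\psi_\mu$ control the bracket in Eq.~\eqref{cavity}. The sum of the slopes is the trace of a contraction whose rank is at most $\Npar$. Perturbations with controlled hazard rate have been used to stabilise online learning \cite{abernethy}, and random labels have been used to certify classifiers \cite{garg}. The law \eqref{noise} and its use to link the gap to a dimension count appear to be new.

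The shift in $\Delta\epsilon$ disappears if the size of the dataset is a Poisson variable of mean $P$ and the summed training loss is divided by $P$. To see this, multiply Eq.~\eqref{general} at size $n$ by $n$ and average, using $np_n=Pp_{n-1}$ for the Poisson weights.

For real activations that are locally Lipschitz in the weights, $\Npar$ can be taken to be the number of weights of the trained network. At $\eta=1$ the bound $2\langle\Npar\rangle/P$ then has no square root, logarithm or depth factor. For instance, consider one hidden ReLU layer without biases, trained with weight decay on $D$-dimensional inputs. Absorbing $|v_\alpha|$ into $w_\alpha$ gives
\begin{equation}
\Delta\epsilon\le 2D\langle\Nout\rangle/P .
\label{relu}
\end{equation}

Theorem \ref{thm:main} also applies to a prescribed width, provided that the width is rarely exhausted. Take exactly $\Nout$ quantised neurons, each with its own upstream weights, and minimise globally with the penalty $\lambda\sum_\alpha|v_\alpha|$. Let $\delta$ bound the probability that all the $v_\alpha$ are nonzero, at sizes $P-1$ and $P$. Then
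\begin{equation}
\Delta\epsilon\le C_\eta\,\Nout/P+(C_\eta+2)\,\delta .
\label{fixed}
\end{equation}
This and the remaining statements of the section are proved in appendix \ref{AppB}.

A small gap would be of little use if the noise prevented learning. The next result shows that the student competes with the best regularised network of any width. We write $\epsilon(f)=\langle[y-f(\x)]^2\rangle$.

\begin{theorem}
\label{thm:oracle}
Under the assumptions of Theorem \ref{thm:main},
\begin{equation}
\begin{split}
\eg(P-1)\le{}&\inf_{f\in\mathcal F}\Big\{\epsilon(f)+\frac{2\Omega(f)}P\Big\}\\
&+\frac{\cN}{P}\Big(C_\eta+6+2\ln\frac P{\cN}\Big),
\end{split}
\label{oracle}
\end{equation}
where the last term is zero if $\cN=0$.
\end{theorem}

The method also covers classification, which Ref.~\cite{ariosto} left open. Let $y\in\{0,1\}$, classify by comparing $f^*$ with $1/2$, and fix $0<\gamma\le1/2$. Let $\epsilon_\gamma(P)$ be the mean fraction of training examples with $(2y-1)(f^*-1/2)<\gamma$. The probability of misclassifying a new example satisfies
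\begin{equation}
\epsilon_{\mathrm{class}}(P-1)\le\epsilon_\gamma(P)+\frac{C_\eta}{2\gamma}\,\frac{\cN}{P}.
\label{class}
\end{equation}

Finally, no noise has to be added if the labels already carry enough. Suppose that $y$ is $f_{\mathrm T}(\x)\in[0,1]$ plus independent Gaussian noise of variance $\sigma^2$, and train on $z=y$. Under (H1) and (H2),
\begin{equation}
\Delta\epsilon\le2\Big(\sigma^2+\sqrt{2\pi}\,\sigma\,e^{1/(2\sigma^2)}\Big)\frac{\cN}{P}.
\label{gauss}
\end{equation}
For large $\sigma$ the prefactor is asymptotic to $2\sigma^2$, which is the mean field value $2\eg^{\mathrm R}$ in that limit.

\section{Solvable examples}

\subsection{Toy DNNs that violate the mean field bound}
\label{sec:toy}

Let the input be $\pm\mathbf e$ with equal probability, for a fixed vector $\mathbf e\ne0$, and let $f_{\mathrm T}=1$, so that $T=1$. Take the student
\begin{equation}
f(\x)=\sum_{\alpha=1}^{\Nout}v_\alpha\,\relu\big(a_\alpha\,\relu(\mathbf w\cdot\x)\big),
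\end{equation}
with no noise and no regulariser. It vanishes at one of the two inputs and is arbitrary at the other. The global minimum therefore fits the more frequent input. If the inputs occur $n_+$ and $n_-$ times, then $\eg=1/2$ at every size and $\et=\langle\min\{n_+,n_-\}\rangle/P$. Khintchine's inequality gives
\begin{equation}
\Delta\epsilon=\frac{\langle|n_+-n_-|\rangle}{2P}\ge\frac1{\sqrt{8P}} .
\end{equation}
For every $\Nout$, Eq.~\eqref{mf} fails as soon as $P>32\Nout^2$. The mechanism is the classical one for non-convex classes \cite{lee}.

Three further examples, solved in appendix \ref{AppC}, show what else is needed.

(i) \emph{Free width.} A single quantised neuron realises the same functions on $\pm\mathbf e$. With the width capped at one, the gap remains at least of order $P^{-1/2}$ in the presence of the noise \eqref{noise}.

(ii) \emph{Quantisation.} A ReLU network with weight decay and $D=10P$ can have $\Nout=1$ and $\Delta\epsilon>1/2$ at $\eta=1$. The factor $D$ in Eq.~\eqref{relu} is thus necessary up to a constant.

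(iii) \emph{Normalisation.} Even for quenched features, $P\Delta\epsilon$ can tend to $N/2$ while $T$ is arbitrarily small. A distribution-free bound cannot be proportional to $T$.

\subsection{Optimality of the constant}

\begin{theorem}
\label{thm:sharp}
Perturb the labels independently by any fixed rule for which, given $y$, the label $z$ has mean $y$ and differs from $y$ with probability at most $\eta$. Suppose that $\Delta\epsilon\le C\langle\Nout\rangle/P$ for all quantised networks satisfying (H1), all data distributions and all $P$. Then $C\ge2/\eta$. Without noise, no finite $C$ is possible.
\end{theorem}

Since $C_1=2$ and $C_\eta\le2e/\eta$, the constant in Eq.~\eqref{central} is optimal, and so is the order in $\eta$ of Eq.~\eqref{general}.

To prove the theorem, let $x$ be uniform on $[0,1]$ and $f_{\mathrm T}=1$. Let the last hidden neurons be the indicators of the finite subsets of $[0,1]$, which two layers of threshold units can compute. Every student vanishes almost everywhere, so $\eg=1$. Fix $b=1/m$ and $t=kb$, with integers $m\ge1$ and $k\ge0$. Put $\Omega(f)=t\sum_xf(x)$ if $0\le f\le b$, and $\Omega(f)=\infty$ otherwise.

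The training inputs are almost surely distinct. The fitted values are $\psi(z^\mu)$, where $\psi(z)=\min\{b,(z-t)_+\}$, and we take the minimiser that vanishes elsewhere. One neuron represents all the values equal to $b$, and each value in $(0,b)$ needs at most one more. Hence
\begin{align}
\langle\Nout\rangle&\le1+P\,\Pr(t<z<t+b),\\
\Delta\epsilon&=\langle2\psi-\psi^2\rangle\ge(2-b)\int_t^{t+b}\Pr(z>s)\,ds .
\end{align}
Insert these in the assumed bound, let $P\to\infty$ and sum over $k$. The open intervals $(kb,kb+b)$ are disjoint and miss the point $1$, so
\begin{equation}
(2-b)\langle z_+\rangle\le C\,\Pr(z\ne1)\le C\eta .
\end{equation}
As $\langle z_+\rangle\ge\langle z\rangle=1$, the theorem follows on letting $m\to\infty$.

\subsection{A network that learns its hidden layers}
\label{sec:parity}

Let $\x$ be uniform on $\{\pm1\}^D$. Let the last hidden neurons be the $2^D$ parities $\chi_A(\x)=\prod_{i\in A}x_i$, again computable by two threshold layers. The teacher is $(1+\chi_{A_*})/2$ for an unknown nonempty set $A_*$. Train with the penalty \eqref{l1} and $\eta=1$.

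Appendix \ref{AppC} shows that there is an absolute constant $K$ with the following property. If $\ln P\le D\le P/(100K^2)$ and $\lambda=2K\sqrt{DP}$, then with probability at least $1-e^{-D}$ the trained network consists exactly of the neurons $\chi_\emptyset$ and $\chi_{A_*}$. Thus $\cN\le2+Pe^{-D}\le3$, and
\begin{equation}
\Delta\epsilon\le 6/P .
\end{equation}
The hidden layers have learned $D$ bits from the data, and the bound does not charge for them. Bounds based on the Vapnik--Chervonenkis dimension or on description length are at best of order $D/P$ here, which is a constant when $D$ is proportional to $P$.

\section{Discussion and Future Perspectives}

The special role of the last layer conjectured in Ref.~\cite{ariosto} can be made exact. Under the hypotheses of Theorem \ref{thm:main}, learning the features costs nothing beyond the number of real parameters in use. With a quantised last hidden layer, this number is the width alone. The statement holds at finite size and for arbitrary inputs, and it extends to classification.

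The result has four main limitations. (i) It concerns global minima. These can be computationally hard to find \cite{bach}, and we prove nothing about gradient descent or about the experiments of Ref.~\cite{ariosto}. (ii) The noise is strong: a redrawn label has variance $1+y(1-y)$. Theorem \ref{thm:oracle} limits its cost, but faster rates that rely on noiseless labels may be lost. (iii) The bounds are averages over the training set, with the regulariser fixed in advance. (iv) We do not bound the width that training selects. Finer quantisation can increase it, because several nearby neurons may be used to imitate one real neuron.

Reference \cite{ariosto} suggested that a small last layer might improve generalisation. Our results qualify this suggestion. A small width guarantees a small gap when it is \emph{selected} by a convex penalty. When it is \emph{imposed}, it can destroy convexity and slow the decay of the gap from $1/P$ to $1/\sqrt P$. It would be useful to know whether some efficient neuron-growing algorithm retains a bound like Eq.~\eqref{central}.

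\appendix

\section{Proof of the upper bound}
\label{AppA}

\subsection*{Response to the labels}

Let $f$ and $g$ be minimisers for the labels $\z$ and $\z'$, with output vectors $\mathbf f$ and $\mathbf g$ on the sample. Compare $f$ with $f+s(g-f)$, use the convexity of $\Omega$, and let $s\downarrow0$. This gives
\begin{equation}
(\z-\mathbf f)\cdot(\mathbf g-\mathbf f)\le\Omega(g)-\Omega(f).
\end{equation}
Adding the same inequality with the roles exchanged gives Eq.~\eqref{firm}. The case $\z=\z'$ shows that $F$ is well defined, and the Cauchy--Schwarz inequality shows that it is $1$-Lipschitz.

\subsection*{Counting the response}

Let $I$ be the set of examples whose labels were redrawn. Put $h_\mu=\psi_\mu'(z^\mu)\in[0,1]$ for $\mu\in I$, and $h_\mu=0$ otherwise. We claim that, almost surely,
\begin{equation}
\sum_\mu h_\mu\le\min\{\Npar,P\}.
\label{count}
\end{equation}

Condition on $\mathcal T$ and $I$. The vector $\z_I$ of redrawn labels has a density, and the map $\z_I\mapsto F_I$ is $1$-Lipschitz. By Rademacher's theorem \cite{evans}, it has a Jacobian $J$ almost everywhere. All singular values of $J$ are at most one, so
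\begin{equation}
\sum_\mu h_\mu=\mathrm{Tr}\,J\le\mathrm{rank}\,J\le P .
\end{equation}

Fix $j$ with $d=d_j<|I|$, and let $B$ be the Borel set of $\z_I$ for which $F$ lies in the range of $G_j$. Choose $d+1$ coordinates of $\z_I$ and $d+1$ coordinates of $F_I$, and freeze the other labels. This defines a Lipschitz map $\Psi:\mathbb R^{d+1}\to\mathbb R^{d+1}$. It sends the corresponding slice $B'$ of $B$ into a locally Lipschitz image of $\mathbb R^d$, which is a null set. The area formula \cite{evans} therefore gives
\begin{equation}
\int_{B'}|\det\nabla\Psi|=\int\#\big(B'\cap\Psi^{-1}(\mathbf a)\big)\,d\mathbf a=0 .
\end{equation}
By Fubini's theorem, every minor of $J$ of order $d+1$ vanishes almost everywhere on $B$. There are countably many $j$. Almost surely, then, $\mathrm{rank}\,J\le d_j$ for every $j$ whose range contains $F$. This proves Eq.~\eqref{count}.

\subsection*{Hazard rate of the noise}

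A redrawn label has density
\begin{equation}
q_y(t)=y\,e^{-t}\,\mathbf 1_{t>0}+(1-y)\,e^{t-1}\,\mathbf 1_{t<1}.
\end{equation}
Let $Q_y(t)=\int_t^\infty q_y$. For $t\ge1$ we have $Q_y=q_y$. For $0<t<1$ we have $Q_y(t)=ye^{-t}+(1-y)(1-e^{t-1})$, whence
\begin{equation}
\begin{split}
&q_y(t)-yQ_y(t)\\
&\quad=(1-y)\big[e^{t-1}+y(e^{-t}+e^{t-1}-1)\big].
\end{split}
\end{equation}
This is nonnegative, because $e^{-t}\ge1-t$ and $e^{t-1}\ge t$. Thus $yQ_y\le q_y$ for all $t>0$. Also $y\le e\,q_y(t)$ for $0<t<y$.

Since $\Pr(z>t)=\eta Q_y(t)+(1-\eta)\mathbf 1_{t<y}$ and $\eta C_\eta/2=\eta+e(1-\eta)$, we obtain
\begin{align}
y\,\Pr(z>t)&\le\tfrac12C_\eta\,\eta\,q_y(t)\qquad(t>0),\label{haz1}\\
(1-y)\Pr(z<t)&\le\tfrac12C_\eta\,\eta\,q_y(t)\qquad(t<1).\label{haz2}
\end{align}
The second line follows from the first, because the noise is invariant under $(y,z)\mapsto(1-y,1-z)$.

\subsection*{Conclusion}

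Fix $\mu$ and drop it from the notation. Let $\E$ average over the noise of this example alone. Both $u$ and the function $\psi$ are fixed under $\E$, and $\E h=\eta\int\psi'q_y$. By Eq.~\eqref{sandwich} and the monotonicity of $\psi$,
\begin{equation}
[\bar\psi(z)-\bar u]_+\le[\psi(z)-\psi(0)]_+=\int_0^\infty\!\psi'(t)\mathbf 1_{z>t}\,dt .
\label{climb}
\end{equation}
In the same way, $[\bar u-\bar\psi(z)]_+\le\int_{-\infty}^1\psi'(t)\mathbf 1_{z<t}\,dt$. Averaging and using Eqs.~\eqref{haz1} and \eqref{haz2} gives
\begin{align}
y\,\E[\bar\psi(z)-\bar u]_+&\le\tfrac12C_\eta\,\E h,\label{up}\\
(1-y)\,\E[\bar u-\bar\psi(z)]_+&\le\tfrac12C_\eta\,\E h.\label{down}
\end{align}
If $\bar u\le y$, then $0\le y-\bar u\le y$ and we use Eq.~\eqref{up}. Otherwise $0<\bar u-y\le1-y$ and we use Eq.~\eqref{down}. In both cases
\begin{equation}
(y-\bar u)\,\E[\bar\psi(z)-\bar u]\le\tfrac12C_\eta\,\E h .
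\end{equation}
Substitute this in Eq.~\eqref{cavity}, whose derivation holds for the perturbed labels too, and apply Eq.~\eqref{count}. This proves Theorem \ref{thm:main}.

\section{Proofs of the extensions}
\label{AppB}

\subsection*{Prescribed width}

Suppose that a global minimiser $f$ has some $v_\alpha=0$, and let $r^\mu=z^\mu-f(\x^\mu)$. The idle neuron can be given any weights $w$ and a small coefficient of either sign. Optimality thus forces $|\sum_\mu r^\mu\phi(\x^\mu,w)|\le\lambda$ for all $w$. Rescaling $\mathbf v$ shows that $\mathbf r\cdot\mathbf f=\lambda\|\mathbf v\|_1$. For a network $g$ of any width, with coefficients $\mathbf v'$, the loss therefore exceeds that of $f$ by at least
\begin{equation}
-\mathbf r\cdot(\mathbf g-\mathbf f)+\lambda\|\mathbf v'\|_1-\lambda\|\mathbf v\|_1\ge0 .
\end{equation}
So $f$ is optimal among all widths, as is well known \cite{haeffele}. Let the free-width student coincide with $f$ on this event. It has $\cN\le\Nout+\delta P$, and each of its two errors differs from that of the fixed-width student by at most $\delta$. Theorem \ref{thm:main} now gives Eq.~\eqref{fixed}.

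\subsection*{Test error}

Put $\xi=z-y$. The inequality $\mathcal L(f^*)\le\mathcal L(f)$, for a fixed $f$, implies
\begin{equation}
\|\mathbf y-F\|^2\le\|\mathbf y-\mathbf f\|^2+2\Omega(f)+2\boldsymbol\xi\cdot(F-\mathbf f).
\end{equation}
Clipping only decreases the left side, and the noise has mean zero. Hence
\begin{equation}
P\et\le P\epsilon(f)+2\Omega(f)+2\sum_\mu\langle\xi^\mu\psi_\mu(z^\mu)\rangle .
\label{basic}
\end{equation}
Integration by parts gives $\E[\xi\psi(z)]=\eta\int\psi'\tau_y$, where $\tau_y(t)=\int_t^\infty(s-y)q_y(s)\,ds$.

Let $t>y$. The first term of $q_y$ contributes $ye^{-t}(1+t-y)$ to $\tau_y$. The second contributes only if $t<1$, and then at most
\begin{equation}
(1-y)\int_t^1se^{s-1}ds=(1-y)(1-t)e^{t-1}.
\end{equation}
Thus $\tau_y(t)\le(1+|t-y|)q_y(t)$. The same holds for $t<y$, because $\tau_y(t)=\tau_{1-y}(1-t)$. We conclude that $\E[\xi\psi(z)]\le\E[h(1+|\xi|)]$.

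Now $|\xi|\le\max\{1,E\}$ and $0\le h\le1$. For any $a\ge1$ this gives $h|\xi|\le ah+(E-a)_+$. By Eq.~\eqref{count}, the sum in Eq.~\eqref{basic} is at most $(1+a)\cN+Pe^{-a}$. The choice $a=1+\ln(P/\cN)$ bounds it by $\cN[3+\ln(P/\cN)]$, and for $\cN=0$ we let $a\to\infty$. Adding Eq.~\eqref{general} proves Theorem \ref{thm:oracle}.

\subsection*{Classification}

Use the ramp loss that equals $1$ for margin at most $0$, equals $0$ for margin at least $\gamma$, and is linear in between. It is unaffected by clipping and lies between the two indicators in Eq.~\eqref{class}. For $y=1$, its value at $\bar u$ exceeds its value at $\bar\psi(z)$ by at most $[\bar\psi(z)-\bar u]_+/\gamma$. By Eq.~\eqref{up} the average of this excess is at most $C_\eta\E h/(2\gamma)$. For $y=0$ we use Eq.~\eqref{down}. Summing over $\mu$ with Eq.~\eqref{count} gives Eq.~\eqref{class}.

\subsection*{Gaussian labels}

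Condition on the inputs. All the labels have densities, so Eq.~\eqref{count} holds with every example in $I$. Write $m=f_{\mathrm T}(\x^\mu)$ and split $y-\bar u=(y-m)+(m-\bar u)$ in Eq.~\eqref{cavity}. By Gaussian integration by parts, the first part contributes $\sigma^2\E\bar\psi'\le\sigma^2\E h$.

If $m\ge\bar u$, Eq.~\eqref{climb} bounds the second part by $\int_0^\infty\psi'(t)\Pr(y>t)\,dt$. The ratio of $\Pr(y>t)$ to the density of $y$ at $t$ decreases in $t$. At $t=0$ it is at most $\sqrt{2\pi}\,\sigma e^{1/(2\sigma^2)}$. The second part is thus at most this constant times $\E h$. The case $m<\bar u$ is symmetric, and Eq.~\eqref{gauss} follows.

\section{Details of the examples}
\label{AppC}

\subsection*{Capped width with noise}

In the first example of Sec.~\ref{sec:toy}, let $S_\pm$ be the sums of the perturbed labels at the two inputs. Each label has mean $1$ and variance $\eta$. Training fits the side $\hat s\in\{\pm1\}$ with the larger value of
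\begin{equation}
\frac{S_\pm^2}{n_\pm}=n_\pm+2(S_\pm-n_\pm)+\frac{(S_\pm-n_\pm)^2}{n_\pm},
\end{equation}
read as zero if $n_\pm=0$. The last term has mean at most $\eta$, and it bounds the summed error on the fitted side. Since $\eg\ge1/2$,
\begin{equation}
\Delta\epsilon\ge\frac{\langle\hat s\,(n_+-n_-)\rangle}{2P}-\frac{2\eta}P .
\end{equation}
By the central limit theorem, the pair $\big((n_+-n_-)/\sqrt P,\,\hat s\big)$ converges in law to $\big(Z_1,\mathrm{sign}(Z_1+2\sqrt\eta Z_2)\big)$, where $Z_1$ and $Z_2$ are independent standard Gaussians. Second moments are bounded, so the averages converge. Therefore $\liminf\sqrt P\,\Delta\epsilon\ge[2\pi(1+4\eta)]^{-1/2}$.

\subsection*{Real activations}

Let the input be uniform on the $D=10P$ coordinate vectors, and let $f_{\mathrm T}=1$. At $\eta=1$ all the training labels are positive. A ReLU network without biases whose outputs on the coordinate vectors form the vector $\mathbf c$ has penalty at least $\lambda\|\mathbf c\|$. One neuron attains this value when $\mathbf c\ge0$. The minimiser therefore uses at most one neuron and vanishes on unseen inputs, so $\eg\ge0.9$.

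As $\lambda\downarrow0$, the fit at an input that occurs once tends to its label $E$. The mean clipped error there is $\int_0^1(1-s)^2e^{-s}ds=1-2/e$. A given training input is repeated with probability at most $0.1$. Hence $\et<0.4$ and $\Delta\epsilon>1/2$ for small $\lambda>0$.

\subsection*{Normalisation}

Take as quenched features the indicators of $N$ disjoint cells, each of probability $p/N$. The teacher equals $1$ on half of each cell and $0$ everywhere else, so $T=p/2$. Train without noise or penalty. Within a cell that receives $n\ge1$ examples, the test error is $(1+1/n)/4$ and the summed training error has mean $(n-1)/4$. As $P\to\infty$, empty cells are exponentially rare and $1/n$ has mean asymptotic to $N/(pP)$. Each cell thus contributes $1/4+1/4$ to $P\Delta\epsilon$. The limit $N/2$ exceeds $2TN$ whenever $p<1/2$.

\subsection*{Parities}

We use the usual optimality certificate for the Lasso \cite{wainwright}. Write $\mathsf M$ for the average over the training set, and put $\kappa=K\sqrt{D/P}\le1/10$, so that $\lambda=2\kappa P$. The noise $\xi$ is centred and satisfies $|\xi|\le\max\{1,E\}$. By the inequalities of Hoeffding and Bernstein, each of the events
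\begin{equation}
|\mathsf M\chi_A|>\kappa\quad(A\ne\emptyset),\qquad|\mathsf M\xi\chi_A|>\kappa
\end{equation}
has probability at most $2e^{-cP\kappa^2}$, with $c>0$ absolute. For large enough $K$, none of them occurs with probability at least $1-e^{-D}$. Assume that this is the case.

Minimise first over the two neurons $\chi_\emptyset$ and $\chi_{A_*}$, and write their coefficients as $1/2-a$ and $1/2-b$. The residual is $r=\xi+a+b\chi_{A_*}$. Optimality gives $|\mathsf Mr|\le2\kappa$ and $|\mathsf Mr\chi_{A_*}|\le2\kappa$. It follows that $\max\{|a|,|b|\}\le3\kappa/(1-\kappa)\le1/3$, so both coefficients are nonzero. For every other $A$,
\begin{equation}
|\mathsf Mr\chi_A|\le\kappa\,(1+|a|+|b|)<2\kappa .
\end{equation}
The restricted solution is therefore a global minimiser. All minimisers share its residual, so the strict inequality excludes every other neuron. This proves the claim of Sec.~\ref{sec:parity}.

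\end{document}
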